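\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\overline{\partial}}
\newcommand{\tp}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Wd}{W(\dd)}
\newcommand{\Sd}{S(\dd,\chi)}
\newcommand{\Hd}{H(\dd,\chi,\om)}
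\newcommand{\Kd}{K(\dd,\theta)}
\newcommand{\spd}{\mathfrak{sp}(\dd,\om)}
\newcommand{\cspd}{\mathfrak{csp}(\dd,\om)}
\newcommand{\pisp}{\pi^{\mathfrak{sp}}}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fil}{F}

\begin{document}

\title[Irreducible modules over non-primitive pseudoalgebras]
{Irreducible modules over non-primitive simple Lie pseudoalgebras:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H\subset H'$ be the enveloping algebras of finite-dimensional Lie
algebras $\dd\subset\dd'$, and let $L$ be a primitive Lie pseudoalgebra
over $H$. We give a short proof of the classification, due to D'Andrea, of
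finite irreducible $\Cur_H^{H'}L$-modules, by reducing it to one linear
equation in $H'\tp H'$. In type H this equation has solutions that the
original statement misses: the element $t\in\dd'\setminus\dd$ on which a
non-current module depends may act on $\dd$ by a conformally symplectic map,
and not only by a symplectic one. We give a counterexample to the original
statement with $\dim\dd'=3$, and prove the corrected classification together
with the description of all isomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Lie pseudoalgebras over $H=U(\dd)$ contains that of Lie
algebras ($\dd=0$) and that of Lie conformal algebras ($\dim\dd=1$).
Bakalov, D'Andrea and Kac \cite{BDK} proved that a finite simple Lie
pseudoalgebra over $H'=U(\dd')$ has the form $L'=\Cur_H^{H'}L$, where
$\dd\subset\dd'$ and $L$ is \emph{primitive}: either a finite-dimensional
simple Lie algebra, or one of $\Wd$, $\Sd$, $\Hd$, $\Kd$. They determined
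the finite irreducible modules over the last four in
\cite{BDK1,BDK2,BDK3}.

The passage from $L$ to $L'$ was understood by Cheng and Kac \cite{CK} when
$\dd=0$ and $\dim\dd'=1$. The general case is the subject of D'Andrea's
paper\footnote{Statements and numbers quoted from \cite{D} refer to the arXiv
version; we have not compared it with the journal text.} \cite{D}, which
finds that finite irreducible $L'$-modules are currents of $L$-modules, apart
from one family in type H. The proof there uses the gradings and derivations
of Cartan type Lie algebras, abelian extensions of a normalizer, and a
computation of singular vectors.

We give a proof that needs none of these. It also shows that the exceptional
family is larger than the one described in \cite{D}. The correct statement is
as follows.

\begin{maintheorem}
Let $L$ be a primitive Lie pseudoalgebra over $H$. Up to isomorphism, the
finite irreducible modules over $L'=\Cur_H^{H'}L$ are exactly:
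\begin{itemize}
\item[---] the currents $\Cur_H^{H'}V$ of finite irreducible $L$-modules $V$;
\item[---] when $L=\Hd$, the modules $\cV_t(R)$, where $R$ is a
finite-dimensional irreducible $\dd_+\oplus\spd$-module and
$t\in\dd'\setminus\dd$ is such that
\begin{itemize}
\item[(i)] $\ad_\chi t$ preserves $\dd$ and lies in
$\cspd=\spd\oplus\kk\id$;
\item[(ii)] $[s,t]=0$, where $\chi=\iota_s\om$.
\end{itemize}
\end{itemize}
\end{maintheorem}

Theorem \ref{tmain} also lists all isomorphisms among these modules. Here
$\dd_+$ is the extension of $\dd$ by $\kk_\chi$ with cocycle $\om$, and
$(\ad_\chi t)(\pa)=[t,\pa]+\chi(\pa)t$ for $\pa\in\dd$. The module $\cV_t(R)$
is the current of the tensor module of $R$, with the term
$((t+\lambda_t)\tp1)\tp_{H'}(1\tp v)$ added to $e*(1\tp v)$. The scalar
$\lambda_t$ is determined by $\ad_\chi t+\frac12\lambda_t\id\in\spd$.

In \cite[Theorem 11.1]{D}, condition (i) has $\spd$ in place of $\cspd$, so
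that $\lambda_t=0$. \emph{In that form the theorem is false}, as Example
\ref{ecounter} shows. The constant $\lambda_t$ is lost in the proof of
\cite[Theorem 9.1]{D}, where the scalar corrections to the action are
collected into an element of $\dd'$, rather than of $\dd'\oplus\kk$. Corollary
\ref{coriginal} says exactly when the original list is complete, and recovers
all other assertions of the original theorem.

The proof runs as follows. The extended annihilation algebra of $L'$ acts by
vector fields on a formal neighbourhood of a point. Every finite irreducible
module is a quotient of a module induced from the isotropy subalgebra $\cN$
of that point. The inducing representation is the sum of a traceless part and
a character, and only the character can prevent the module from being a
current. Characters of $\cN$ are the solutions of the linear equation
\eqref{cocycle}, which we solve by looking at leading terms.

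Inducing from a finite-dimensional representation of a normalizer, on which
solvable ideals act by scalars, is the method of Rudakov \cite{R} and of
\cite{BDK1,BDK2,BDK3,D}. Proposition \ref{pcur} is essentially contained in
\cite[Sections 6, 10]{D}, Lemma \ref{lphi} is a form of the construction of
tensor modules in \cite{BDK3}, and Proposition \ref{pirr} adapts the leading
term argument of \cite[Theorem 10.1]{D}. We prove all three. The
simplification comes from the direct description of $\cN$ and the reduction to
its characters. Besides standard Lie theory, we use only the foundational
facts from \cite{BDK} that are stated in Sections \ref{shopf}--\ref{sprim}.

\section{Hopf algebra preliminaries}\label{shopf}

\subsection{Notation}
The ground field $\kk$ is algebraically closed of characteristic zero. We fix
finite-dimensional Lie algebras $\dd\subset\dd'$ and put $H=U(\dd)$,
$H'=U(\dd')$. We write $\Delta(h)=h_{(1)}\tp h_{(2)}$ for the coproduct, $S$
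for the antipode and $\sigma$ for the flip of two tensor factors. The canonical
filtration of an enveloping algebra is denoted by $\fil^p$. By the PBW theorem,
$\gr H'=\Sym\dd'$, and $H'$ is a free right $H$-module with a basis containing
$1$.

\subsection{Straightening}
Let $V$ be a left $H$-module and $\{h_j\}$ a basis of $H$. By
\cite[Lemma 2.3]{BDK}, an element of $(H\tp H)\tp_HV$ has a unique
\emph{left-straightened} form $\sum(h_j\tp1)\tp_Hv_j$ and a unique
\emph{right-straightened} form $\sum(1\tp h_j)\tp_Hv'_j$. They are computed by
\begin{equation}\label{straight}
(f\tp g)\tp_Hv=(fS(g_{(1)})\tp1)\tp_Hg_{(2)}v
=(1\tp gS(f_{(1)}))\tp_Hf_{(2)}v.
\end{equation}
The element lies in $(H\tp H)\tp_HU$, for a submodule $U\subset V$, if and only
if its coefficients in either form lie in $U$. The same holds over $H'$.

\subsection{The dual of $H'$}
The dual $X'=(H')^*$ is an algebra of formal power series. We denote its
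maximal ideal\footnote{In \cite{D}, the letter $\fm$ denotes the maximal ideal
of a certain subalgebra of $X'$, which we do not need.} by $\fm$, and put
$x(0)=\langle x,1\rangle$. The formulas
$\langle hx,g\rangle=\langle x,S(h)g\rangle$ and
$\langle xh,g\rangle=\langle x,gS(h)\rangle$ define commuting left and right
actions of $H'$ on $X'$, in which $\dd'$ acts by derivations. The pairing
\begin{equation}\label{pairing}
(x,h)\mapsto (xh)(0)=(hx)(0)=\langle x,S(h)\rangle
\end{equation}
identifies $H'$ with the space of linear functionals on $X'$ that vanish on
some power of $\fm$. The annihilator of $\fil^{p-1}H'$ is $\fm^p$. The
annihilator of $H$ is an ideal $I\subset\fm$, stable under both actions of $H$.

\section{Lie pseudoalgebra preliminaries}\label{slie}

\subsection{Modules and currents}
We follow the definitions of \cite[Section 3]{BDK}. A module over a Lie
$H$-pseudoalgebra $L$ is a left $H$-module $V$ with an $H\tp H$-linear map
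$L\tp V\to(H\tp H)\tp_HV$, written $u\tp v\mapsto u*v$, such that
\begin{equation}\label{axiom}
[u*w]*v=u*(w*v)-((\sigma\tp\id)\tp_H\id)\,(w*(u*v)).
\end{equation}
It is \emph{finite} if it is finitely generated over $H$. It is
\emph{irreducible} if $L*V\ne0$ and it has no nonzero proper submodule. In that
case the submodule $\ker V=\{v\mid L*v=0\}$ is zero.

We abbreviate $\Cur_H^{H'}V=H'\tp_HV$ to $\Cur V$, and identify $V$ with
$1\tp_HV$. The pseudobracket of $L$ and its action on $V$ extend
$H'$-bilinearly, making $L'=\Cur L$ a Lie pseudoalgebra over $H'$ and $\Cur V$
an $L'$-module.

\subsection{Annihilation algebras}
The annihilation algebra of $L'$ is $\cL'=X'\tp_{H'}L'=X'\tp_HL$, with the
bracket
\begin{equation}\label{annbr}
[x\tp_Hu,\,y\tp_Hw]=\sum_i(xf_i)(yg_i)\tp_Hc_i
\quad\text{if}\quad [u*w]=\sum_i(f_i\tp g_i)\tp_Hc_i .
\end{equation}
The left action on $X'$ defines the extended annihilation algebra
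$\tL'=\dd'\ltimes\cL'$. Suppose that $L=HE$ with $\dim E<\infty$, and let
$\cF_p$ be the span of $\fm^p\tp_HE$. Then $[\dd',\cF_{p+1}]\subset\cF_p$. We
quote the following from \cite[Section 9.1, Lemma 14.4]{BDK}; see also
\cite[Proposition 2.1, Lemma 2.3]{BDK1}.

\begin{theorem}\label{tdict}
{\rm(a)} An $L'$-module is the same as an $\tL'$-module in which each vector is
killed by some $\cF_p$. The two structures have the same submodules and
homomorphisms, and $u*v=\sum(h_j\tp1)\tp_{H'}v_j$ if and only if
$(x\tp_Hu)v=\sum(xh_j)(0)\,v_j$ for all $x\in X'$.

{\rm(b)} If $V'$ is a finite $L'$-module and $\ker V'=0$, then
$\{v\in V'\mid\cF_pv=0\}$ is finite-dimensional for each $p$.
\end{theorem}

\section{Primitive Lie pseudoalgebras}\label{sprim}

\subsection{The list}
From now on $L$ is one of the following \cite[Section 8]{BDK}.

\begin{itemize}
\item[---] A finite-dimensional simple Lie algebra $\fg$, with $\dd=0$.

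\item[---] $\Wd=H\tp\dd$. Identifying $(H\tp H)\tp_H\Wd$ with
$H\tp H\tp\dd$, its pseudobracket is
\begin{equation}\label{wbr}
[(f\tp a)*(g\tp b)]=f\tp g\tp[a,b]-f\tp ga\tp b+fb\tp g\tp a .
\end{equation}

\item[---] $\Sd=\{\sum f_i\tp a_i\mid\sum f_i(a_i+\chi(a_i))=0\}\subset\Wd$,
where $\chi$ is a character of $\dd$ and $\dim\dd\ge3$. (Dimension $2$ falls
under type H.) It is generated over $H$ by the elements
\[
s_{ab}=(a+\chi(a))\tp b-(b+\chi(b))\tp a-1\tp[a,b],\qquad a,b\in\dd .
\]

\item[---] $\Hd$ or $\Kd$. Each is a free submodule $He\subset\Wd$, where
\begin{equation}\label{rankone}
e=-r+1\tp s,\qquad [e*e]=(r+s\tp1-1\tp s)\tp_He
\end{equation}
with $s\in\dd$ and $r\in\dd\tp\dd$ skew-symmetric. In type H the tensor $r$ is
nondegenerate. In type K it lies in $\dd_0\tp\dd_0$, where $\dd_0=\ker\theta$,
and $s\notin\dd_0$.
\end{itemize}

For $u\in L\subset\Wd$, we write $u^\sharp$ for $u$ regarded as an element of
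$H\tp\dd\subset H\tp H$. For $u\in\fg$ we put $u^\sharp=0$. In all cases
\[
E=\{u\in L\mid u^\sharp\in\fil^1H\tp\dd\}
\]
is finite-dimensional and generates $L$; we use it to define $\cF_p$. In type H
we have $E=\kk e$.

\begin{lemma}\label{lbracket}
{\rm(a)} If $u\in L$ and $w\in E$, then
$[u*w]+u^\sharp\tp_Hw\in(H\tp1)\tp_HE$.

{\rm(b)} If $L=\Sd$, each nonzero $e\in E$ has the form $-r+1\tp s$ with
$0\ne r\in\dd\tp\dd$ skew-symmetric, and
$[e*e]\in r\tp_He+\fil^1(H\tp H)\tp_HE$.
\end{lemma}

\begin{proof}
(a) This is clear for $L=\fg$. For $u=f\tp a$ and $w=g\tp b$ in $\Wd$, formula
\eqref{wbr} shows that $[u*w]+u^\sharp\tp_Hw$ equals
$f\tp1\tp[a,b]+fb\tp1\tp a$ if $g=1$, and equals
\begin{equation}\label{four}
f\tp g\tp[a,b]+f\tp[a,g]\tp b+fb\tp g\tp a+fg\tp a\tp b
\end{equation}
if $g\in\dd$. So for $u\in L$, $w\in E$ it belongs to $H\tp\fil^1H\tp\dd$. By
\eqref{straight} its left-straightened coefficients lie in $\fil^1H\tp\dd$.
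They also lie in $L$, hence in $E$.

(b) Write $e=-r+1\tp s$ with $r=\sum r^{ij}\pa_i\tp\pa_j$, for a basis
$\{\pa_i\}$ of $\dd$. The equation defining $\Sd$ forces $r$ to be
skew-symmetric, and forces $s=0$ if $r=0$. So if $w_m=-r_m+1\tp s_m$ runs over
a basis of $E$, the $r_m$ are linearly independent. By (a),
\[
[e*e]+e^\sharp\tp_He=\sum_m(h_m\tp1)\tp_Hw_m .
\]
Compare the components in $H\tp\dd\tp\dd\subset H\tp\fil^1H\tp\dd$. On the
right we get $-\sum h_m\tp r_m$. On the left, modulo $\fil^1H\tp\dd\tp\dd$,
only the last two terms of \eqref{four} contribute, and they give
\[
\sum r^{ij}r^{kl}(\pa_i\pa_l\tp\pa_k\tp\pa_j+\pa_i\pa_k\tp\pa_j\tp\pa_l)
=\sum r^{ij}r^{kl}[\pa_i,\pa_k]\tp\pa_j\tp\pa_l\equiv0 .
\]
Therefore all $h_m$ lie in $\fil^1H$.
\end{proof}

\subsection{Notation in type H}\label{snotH}
Let $L=\Hd$. The form $\om$ is symplectic, $\chi=\iota_s\om$ is a character of
$\dd$, and
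\begin{equation}\label{dom}
\sum_{\mathrm{cyclic}}\om([a,b],b')=\sum_{\mathrm{cyclic}}\chi(a)\,\om(b,b'),
\qquad a,b,b'\in\dd .
\end{equation}
Take bases of $\dd$ with $\om(\pa^i,\pa_j)=\delta^i_j$, so that
$a=\sum\om(a,\pa_k)\pa^k$ for all $a\in\dd$. Put $\bpa=\pa-\chi(\pa)$. Then
$r=\sum\pa_k\tp\pa^k=-\sum\pa^k\tp\pa_k$ and $s=\sum\chi(\pa_k)\pa^k$, and
\eqref{rankone} becomes
\[
e^\sharp=-\sum_k\bpa_k\tp\pa^k,\qquad
[e*e]=\sum_k(\bpa_k\tp\bpa^k)\tp_He .
\]
The Lie algebra\footnote{We follow \cite{D}; in \cite{BDK3} it is called
$\dd'$.} $\dd_+=\dd\oplus\kk c$ has the brackets $[a,b]_+=[a,b]+\om(a,b)c$ and
$[a,c]_+=\chi(a)c$.

Define $e^{ij}\in\End\dd$ by $e^{ij}\pa_k=\delta^j_k\pa^i$. The elements
$f^{ij}=-\frac12(e^{ij}+e^{ji})$, $i\le j$, form a basis of $\spd$. The
projection $\pisp\colon\End\dd\to\spd$, $e^{ij}\mapsto-f^{ij}$, kills the
identity, so it restricts to a Lie algebra homomorphism on $\cspd$.

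Finally, let $\ft\subset\dd'$ be the subspace of all $t$ satisfying conditions
(i) and (ii) of the Introduction. The scalar $\lambda_t$ defined by
$\ad_\chi t+\frac12\lambda_t\id\in\spd$ depends linearly on $t\in\ft$.

\section{The current functor}\label{scur}

\begin{proposition}\label{pcur}
Let $V$ be a finite $L$-module.

{\rm(a)} If $V$ is irreducible, so is $\Cur V$, and $\Cur V$ determines $V$ up
to isomorphism.

{\rm(b)} Every irreducible quotient of $\Cur V$ is the current of a finite
irreducible $L$-module.
\end{proposition}

\begin{proof}
Let $\{b_\alpha\}\ni1$ be a basis of the right $H$-module $H'$, and let
$\{h_j\}$ be a basis of $H$. Take $m=\sum b_\alpha\tp_Hm_\alpha\in\Cur V$ and
$u\in L$, and write $u*m_\alpha=\sum_j(1\tp h_j)\tp_Hm_{\alpha j}$. Then
\begin{equation}\label{curstraight}
u*m=\sum_{\alpha,j}(1\tp b_\alpha h_j)\tp_{H'}m_{\alpha j}.
\end{equation}
Since $\{b_\alpha h_j\}$ is a basis of $H'$, this is already right-straightened.
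So if $m$ lies in an $L'$-submodule $M$, all $m_{\alpha j}$ lie in
$M_0=M\cap V$. In particular, $M_0$ is an $L$-submodule of $V$.

(a) If $0\ne m\in M$, then some $m_\alpha$ is nonzero. As $\ker V=0$, some
$m_{\alpha j}$ is nonzero for a suitable $u$. Thus $M_0=V$ and $M=\Cur V$.
Moreover, \eqref{curstraight} and $\ker V=0$ give
\[
V=\{m\in\Cur V\mid L*m\subset(1\tp H)\tp_{H'}\Cur V\},
\]
which recovers the $L$-module $V$ from $\Cur V$.

(b) Let $V'=(\Cur V)/M$ be irreducible, and let $m\in M$. The image of each
$m_\alpha$ lies in $\ker V'=0$, so $m_\alpha\in M_0$. Hence $M=\Cur M_0$ and
$V'\simeq\Cur(V/M_0)$. The module $V/M_0$ is irreducible because $\Cur$ is
exact and faithful.
\end{proof}

\section{The isotropy subalgebra}\label{siso}

\subsection{Definition}
The Lie algebra $\tL'$ acts on $X'$ by derivations:
\[
\pa\cdot y=\pa y,\qquad
(x\tp_Hu)\cdot y=-\sum_i(xf_i)(ya_i)
\quad\text{if}\quad u^\sharp=\sum_if_i\tp a_i .
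\]
Indeed, by \eqref{wbr}, formula \eqref{annbr} is the commutator of these
operators. Let
\[
\cN=\{n\in\tL'\mid n\cdot X'\subset\fm\},
\]
which is the stabilizer of $\fm$. For each $\ell\in\cL'$ there is exactly one
element $\widehat\ell\in\cN$ in $\ell+\dd'$, namely
\begin{equation}\label{hat}
\widehat{x\tp_Hu}=x\tp_Hu+\sum_i(xf_i)(0)\,a_i .
\end{equation}
Thus $\tL'=\dd'\oplus\cN$ as vector spaces, and $\cN\subset\dd\ltimes\cL'$. Let
$\cI$ be the span of $I\tp_HL$.

\begin{lemma}\label{lideal}
The subspaces $\cI$ and $\cF_p$, $p\ge2$, are ideals of $\cN$, and the image of
$\cI$ in $\cN/\cF_p$ is nilpotent.
\end{lemma}

\begin{proof}
They are contained in $\cN$ by \eqref{hat}. Lemma \ref{lbracket}(a) gives
\[
[n,\,y\tp_Hw]\in(n\cdot y)\tp_Hw+yX'\tp_HE,
\qquad n\in\tL',\ y\in X',\ w\in E .
\]
As $\cN$ preserves $\fm^p$, it normalizes $\cF_p$. The powers of $I$ are ideals
stable under both actions of $H$. So $\cI$ is an ideal of $\dd\ltimes\cL'$, and
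the $p$-th term of its lower central series lies in
$I^p\tp_HL=I^p\tp_HE\subset\cF_p$.
\end{proof}

\subsection{Induced modules}
Call a linear map $\rho$ from $\cN$ to a finite-dimensional space $U$
\emph{continuous} if it kills some $\cF_p$. By \eqref{pairing}, the formula
\begin{equation}\label{Arho}
\rho(\widehat{x\tp_Hu})=(xA_\rho(u))(0)
\end{equation}
is a bijection between continuous maps $\rho$ and $H$-linear maps
$A_\rho\colon L\to H'\tp U$. Under it,
\begin{equation}\label{kills}
\rho(\cI)=0\iff A_\rho(L)\subset H\tp U .
\end{equation}

Let $\rho\colon\cN\to\End R$ be a continuous finite-dimensional representation.
The induced $\tL'$-module $\Ind\rho$ is $H'\tp R$, by the PBW theorem. Each of
its vectors is killed by some $\cF_p$, since $[\dd',\cF_{p+1}]\subset\cF_p$. So
it is a finite $L'$-module. If $A_\rho(u)=\sum h_j\tp T_j$, then \eqref{hat}
and Theorem \ref{tdict}(a) give
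\begin{equation}\label{ind}
u*(1\tp v)=\sum_j(h_j\tp1)\tp_{H'}(1\tp T_jv)
-\sum_i(f_i\tp1)\tp_{H'}(a_i\tp v).
\end{equation}
The trace of $\rho$ gives a decomposition
\[
\rho=\rho_0+\xi\id_R,\qquad \xi=\tr\rho/\dim R ,
\]
where $\xi$ is a continuous character of $\cN$, that is, it vanishes on
$[\cN,\cN]$, and $\rho_0$ is a traceless representation. If $\rho$ is
irreducible, an ideal of $\cN$ with solvable image acts by scalars, by the
Cartan--Jacobson theorem \cite[Chapter II]{J}. Hence $\rho_0$ vanishes on every
such ideal, and in particular on $\cI$.

\begin{proposition}\label{pind}
Every finite irreducible $L'$-module $V'$ is a quotient of $\Ind\rho$, for some
continuous finite-dimensional irreducible representation
$\rho=\rho_0+\xi\id_R$ of $\cN$. If $\xi(\cI)=0$, then $V'$ is the current of a
finite irreducible $L$-module.
\end{proposition}

\begin{proof}
For large $p$, the space $\{v\in V'\mid\cF_pv=0\}$ is nonzero. It is
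finite-dimensional by Theorem \ref{tdict}(b) and $\cN$-stable by Lemma
\ref{lideal}. Let $(R,\rho)$ be an irreducible $\cN$-submodule of it. The map
$\Ind\rho\to V'$ is nonzero, hence onto.

If $\xi(\cI)=0$, then $\rho(\cI)=0$, so all $h_j$ in \eqref{ind} can be taken in
$H$. The same formula then defines a pseudoaction of $L$ on $H\tp R$. It
satisfies \eqref{axiom}, because $H^{\tp3}\tp R$ embeds in $H'^{\tp3}\tp R$.
Thus $\Ind\rho=\Cur(H\tp R)$, and Proposition \ref{pcur}(b) applies.
\end{proof}

\section{Characters of the isotropy subalgebra}\label{schar}

Let $\xi\colon\cN\to\kk$ be a continuous linear map, and let
$\tau=A_\xi\colon L\to H'$.

\begin{lemma}\label{lcocycle}
The map $\xi$ is a character if and only if
\begin{equation}\label{cocycle}
\sum_i(f_i\tp g_i)\Delta(\tau(c_i))
=(\tau(u)\tp1)\,\sigma(w^\sharp)-(1\tp\tau(w))\,u^\sharp
\end{equation}
for all $u,w\in L$, where $[u*w]=\sum(f_i\tp g_i)\tp_Hc_i$.
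\end{lemma}

\begin{proof}
Define $T\colon\cL'\to X'$ by $T(x\tp_Hu)=x\tau(u)$. It commutes with the left
action of $\dd'$, and $\xi(\widehat\ell)=(T\ell)(0)$. If
$\widehat\ell=\pa+\ell$, then $(\pa z)(0)=-(\ell\cdot z)(0)$ for all $z\in X'$,
by the definition of $\cN$. Therefore
\[
\xi([\widehat\ell,\widehat{\ell'}])
=\bigl(T[\ell,\ell']-\ell\cdot T\ell'+\ell'\cdot T\ell\bigr)(0).
\]
For $\ell=x\tp_Hu$ and $\ell'=y\tp_Hw$, this is the value of the functional
$f\tp g\mapsto(xf)(0)\,(yg)(0)$ on the difference of the two sides of
\eqref{cocycle}. These functionals separate the points of $H'\tp H'$.
\end{proof}

\begin{proposition}\label{pchar}
{\rm(a)} If $L$ is not of type H, every continuous character of $\cN$ vanishes
on $\cI$.

{\rm(b)} If $L=\Hd$, the continuous characters of $\cN$ are the maps $\xi_t$,
$t\in\ft$, defined by $\tau(e)=t+\lambda_t$. The character $\xi_t$ vanishes on
$\cI$ if and only if $t\in\dd$.
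\end{proposition}

\begin{proof}
By \eqref{kills}, vanishing on $\cI$ means $\tau(L)\subset H$. For $L=\fg$,
equation \eqref{cocycle} says that $\tau([\fg,\fg])=0$, so $\tau=0$.

In the other cases we take $u=w=e$, where $e$ is the generator in types H and
K, any nonzero $1\tp s$ in type W, and a nonzero element of $E$ in type S. Then
$e^\sharp=-r+1\tp s$ with $r$ skew-symmetric. For $h=\tau(e)$, the right side
of \eqref{cocycle} is
\begin{equation}\label{rhs}
(h\tp1)(r+s\tp1)+(1\tp h)(r-1\tp s).
\end{equation}
In types W, H, K, formula \eqref{rankone} holds, with $r=0$ in type W. So the
left side is $(r+s\tp1-1\tp s)\Delta(h)$.

\emph{Step 1: $h\in\fil^1H'$.} Suppose that $h$ has degree $n\ge2$. In type S,
choose $e\in E$ so that $n$ is as large as possible; then the left side of
\eqref{cocycle} is $r\Delta(h)$ modulo $\fil^{n+1}(H'\tp H')$, by Lemma
\ref{lbracket}(b). Let $P\ne0$ be the symbol of $h$, a homogeneous polynomial
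of degree $n$ on $\dd'^*$. If $r\ne0$, the terms of degree $n+2$ give
\[
r(\mu,\nu)\,\bigl(P(\mu+\nu)-P(\mu)-P(\nu)\bigr)=0,\qquad\mu,\nu\in\dd'^* .
\]
The second factor must vanish identically, and $\nu=\mu$ gives $2^n=2$. If
$r=0$, the terms of degree $n+1$ give
\[
(s(\mu)-s(\nu))P(\mu+\nu)=s(\mu)P(\mu)-s(\nu)P(\nu),
\]
and $\nu=2\mu$ gives $3^n+1=2^{n+1}$. Both are impossible for $n\ge2$.

\emph{Step 2: type S.} By Step 1, $\tau(E)\subset\fil^1H'$. Write
$\tau(s_{ab})\in t_{ab}+\kk$ with $t_{ab}\in\dd'$. If $a,b$ are linearly
dependent, then $s_{ab}=0$. Otherwise choose $b'\in\dd$ outside their span. The
element $as_{bb'}+bs_{b'a}+b's_{ab}$ lies in $E$, since its terms of degree two
cancel. Applying $\tau$, we get $at_{bb'}+bt_{b'a}+b't_{ab}=0$ in $\Sym\dd'$.
Reduction modulo $a,b$ shows that $t_{ab}\in\kk a+\kk b$. So
$\tau(L)\subset H$.

\emph{Step 3: types W, K and H.} Write $h=t+\lambda$ with $t\in\dd'$,
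$\lambda\in\kk$. Subtracting $(r+s\tp1-1\tp s)\Delta(h)$ from \eqref{rhs}
leaves
\[
\bigl([\Delta(t),r]+\lambda r+t\tp s-s\tp t\bigr)+[t,s]\tp1-1\tp[t,s].
\]
So the equation is equivalent to
\begin{equation}\label{key}
[t,s]=0,\qquad [\Delta(t),r]+\lambda r+t\tp s-s\tp t=0 .
\end{equation}
In types W and K we have $r\in\dd_0\tp\dd_0$ and $s\notin\dd_0$, where
$\dd_0=0$ in type W. Project the second equation to
$(\dd'/\dd)\tp(\dd'/\dd_0)$. Only $t\tp s$ survives, so $t\in\dd$. This
completes (a).

In type H, put $\phi=\ad_\chi t+\frac12\lambda\id\colon\dd\to\dd'$. As
$s=\sum\chi(\pa_k)\pa^k=-\sum\chi(\pa^k)\pa_k$, the second equation in
\eqref{key} reads
\[
\sum_k\bigl(\phi(\pa_k)\tp\pa^k+\pa_k\tp\phi(\pa^k)\bigr)=0 .
\]
Projecting the first factor to $\dd'/\dd$ gives $\phi(\dd)\subset\dd$. The
equation then says that $\phi$ annihilates $r$, that is, $\phi\in\spd$. Thus
\eqref{key} holds exactly when $t\in\ft$ and $\lambda=\lambda_t$. Finally, both
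sides of \eqref{cocycle} are $H$-bilinear in $u,w$, so the case $u=w=e$ implies
the general one.
\end{proof}

\section{Exceptional representations in type H}\label{sexc}

In this section $L=\Hd$, and we identify $\cL'$ with $X'$ through
$x\mapsto x\tp_He$.

\subsection{Construction}
Let $\Phi\colon\cN\to\dd_+\oplus\spd$ be the continuous linear map with
\begin{equation}\label{Phi}
A_\Phi(e)=\sum_{i,j}\bpa_i\bpa_j\tp f^{ij}
-\sum_k\bpa_k\tp\bigl(\pa^k+\pisp(\ad_\chi\pa^k)\bigr)+1\tp c .
\end{equation}

\begin{lemma}\label{lphi}
The map $\Phi$ is a surjective Lie algebra homomorphism with kernel
$\cI+\cF_3$.
\end{lemma}

\begin{proof}
The tensor \eqref{Phi} pairs a basis of $\fil^2H$ with a basis of
$\dd_+\oplus\spd$. So $\Phi$ is onto, and its kernel is the annihilator
$I+\fm^3$ of $\fil^2H=H\cap\fil^2H'$.

By \eqref{hat}, the elements of $\cN$ are the sums $n=a+x$, with $a\in\dd$ and
$x\in X'$, such that $(x\bpa)(0)=\om(\pa,a)$ for all $\pa\in\dd$. The
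$\dd_+$-component of $\Phi(n)$ is $a+x(0)c$. If also $b+y\in\cN$, then
$[a+x,b+y]=[a,b]+(ay-bx+[x,y])$, where
\begin{gather*}
(ay)(0)=\om(a,b)+\chi(a)y(0),\qquad (bx)(0)=\om(b,a)+\chi(b)x(0),\\
[x,y](0)=\sum_k\om(\pa_k,a)\,\om(\pa^k,b)=-\om(a,b).
\end{gather*}
Hence $(ay-bx+[x,y])(0)=\om(a,b)+\chi(a)y(0)-\chi(b)x(0)$, and the
$\dd_+$-component of $\Phi$ is a homomorphism.

For the other component, recall that $n\cdot y=ay+\sum(x\bpa_k)(y\pa^k)$. The
Leibniz rule gives, for $y\in X'$ and $b\in\dd$,
\[
((n\cdot y)b)(0)=-(y\,J_n(b))(0),\qquad\text{where}\quad
J_n=\ad_\chi a-\sum_{i,j}(x\bpa_i\bpa_j)(0)\,e^{ij}.
\]
Applying this identity twice shows that $n\mapsto J_n$ is a representation of
$\cN$ on $\dd$. Next,
\[
\om(J_nb,b')=\om([a,b],b')+\chi(b)\,\om(a,b')-(x\,\overline{b'}\,\overline b)(0).
\]
Antisymmetrizing in $b,b'$, and using $(x[b,b'])(0)=\om([b,b'],a)$ together with
\eqref{dom}, we obtain
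\[
\om(J_nb,b')+\om(b,J_nb')=\chi(a)\,\om(b,b').
\]
So $J_n\in\cspd$, and $n\mapsto\pisp(J_n)$ is a homomorphism. It is the
$\spd$-component of $\Phi$.
\end{proof}

For $t\in\ft$ and a finite-dimensional representation $(R,\rho_R)$ of
$\dd_+\oplus\spd$, we define the $L'$-module\footnote{When $\lambda_t=0$, this
is the module $\cV^{\mathrm H}_{\chi,\om,t,\dd'}(R)$ of \cite{D}. When $t=0$,
it is the current of the tensor module $\cV(R)$ of \cite{BDK3}.}
\[
\cV_t(R)=\Ind(\rho_R\circ\Phi+\xi_t\id_R).
\]
By \eqref{ind}, it is $H'\tp R$ with the pseudoaction
\begin{equation}\label{action}
\begin{split}
e*(1\tp v)={}&\sum_{i,j}(\bpa_i\bpa_j\tp1)\tp_{H'}(1\tp\rho_R(f^{ij})v)\\
&-\sum_k(\bpa_k\tp1)\tp_{H'}
\bigl(1\tp\rho_R(\pa^k+\pisp(\ad_\chi\pa^k))v-\pa^k\tp v\bigr)\\
&+(1\tp1)\tp_{H'}(1\tp\rho_R(c)v)+((t+\lambda_t)\tp1)\tp_{H'}(1\tp v).
\end{split}
\end{equation}

For $\delta\in\ft\cap\dd$, let $\psi_\delta$ be the linear form on
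$\dd_+\oplus\spd$ that vanishes on $\spd$ and satisfies
\[
\psi_\delta(\pa)=\om(\delta,\pa)\quad(\pa\in\dd),\qquad
\psi_\delta(c)=\lambda_\delta+\chi(\delta).
\]
Applying $\id\tp\psi_\delta$ to \eqref{Phi} gives
$\overline\delta+\psi_\delta(c)=\delta+\lambda_\delta$. Hence
\begin{equation}\label{psi}
\xi_\delta=\psi_\delta\circ\Phi ,
\end{equation}
and $\psi_\delta$ is a character, as $\Phi$ is onto. We denote the corresponding
one-dimensional module by $\kk_{\psi_\delta}$.

\subsection{Irreducibility}

\begin{proposition}\label{pirr}
Let $t,t'\in\ft\setminus\dd$, and let $R,R'$ be finite-dimensional irreducible
$\dd_+\oplus\spd$-modules. Then $\cV_t(R)$ is irreducible and is not a current
module. Moreover, $\cV_{t'}(R')\simeq\cV_t(R)$ if and only if
$\delta=t'-t\in\dd$ and $R\simeq R'\tp\kk_{\psi_\delta}$.
\end{proposition}

\begin{proof}
Give weight $1$ to a basis of $\dd$, and weight $3$ to a basis of a complement
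in $\dd'$. Let $G^p\subset H'$ be spanned by the PBW monomials of weight at most
$p$. The bracket of two basis vectors has weight smaller than the sum of their
weights. So $G$ is an algebra filtration whose associated graded algebra is
the polynomial ring $\Sym(\dd\oplus\dd'/\dd)$. The symbol of $t$ is its class
$[t]\ne0$ in $\dd'/\dd$, of weight $3$.

Put $V=\cV_t(R)$, and identify $(H'\tp H')\tp_{H'}V$ with $H'\tp V$ by
right-straightening. By \eqref{straight} and \eqref{action},
$e*(1\tp v)\equiv-t\tp(1\tp v)$ modulo $G^2\tp V$. Let
$0\ne w=\sum g_j\tp v_j$, where $\{v_j\}$ is a basis of $R$, and let $p$ be the
largest weight of the $g_j$. Then
\begin{equation}\label{leading}
e*w\equiv-\sum_jg_jt\tp(1\tp v_j)\pmod{G^{p+2}\tp V}.
\end{equation}
Thus $e*w$ has weight exactly $p+3$. Its leading term is divisible by $[t]$, and
the coefficients of that term lie in $1\tp R$. We draw three conclusions.

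First, a submodule containing $w$ contains these coefficients. So it meets the
irreducible $\cN$-module $1\tp R$, and is all of $V$.

Second, $e*w\notin H\tp V$ for every $w\ne0$, because symbols of elements of $H$
lie in $\Sym\dd$. So $V$ is not a current module.

Third, $1\tp R=\{w\in V\mid e*w\in G^3\tp V\}$. So
$\cV_{t'}(R')\simeq\cV_t(R)$ if and only if the inducing $\cN$-modules are
isomorphic. This means that, for some linear identification of $R'$ with $R$,
\[
(\rho_R-\rho_{R'})\circ\Phi=\xi_\delta\id_R .
\]
Restriction to $\cI$ forces $\delta\in\dd$, by Proposition \ref{pchar}(b). For
$\delta\in\dd$, the equation is equivalent to
$\rho_R=\rho_{R'}+\psi_\delta\id_R$, by \eqref{psi}.
\end{proof}

\begin{example}\label{ecounter}
Let $\dd'$ have a basis $p,q,t$ with
\[
[p,q]=0,\qquad[t,p]=p,\qquad[t,q]=q .
\]
Take $\dd=\kk p+\kk q$, $\chi=0$ and $r=p\tp q-q\tp p$. Every element of
$\dd'\setminus\dd$ acts on $\dd$ by a nonzero scalar, so none acts by an element
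of $\spd$. The list in \cite[Theorem 11.1]{D} therefore contains only current
modules. However, $t\in\ft$ and $\lambda_t=-2$. The module $\cV_t(\kk)=H'v$ has
the pseudoaction
\[
e*v=\bigl(r+(t-2)\tp1\bigr)\tp_{H'}v ,
\]
and by Proposition \ref{pirr} it is irreducible and not a current.

The module axiom can also be checked by hand. If $e*v=(r+h\tp1)\tp_{H'}v$, then
\eqref{axiom} reads, in $H'^{\tp3}$,
\[
r_{12}(r_{13}+r_{23}+\Delta(h)_{12})
=(r_{23}+h_2)(r_{12}+r_{13}+h_1)-(r_{13}+h_1)(r_{23}-r_{12}+h_2).
\]
The $r_{ij}$ commute, so this reduces to $r\Delta(h)=(h\tp1+1\tp h)r$. Since
$[\Delta(t),r]=2r$, it holds for $h=t+\lambda$ precisely when $\lambda=-2$.
\end{example}

\section{Classification of irreducible modules}\label{sclass}

\begin{theorem}\label{tmain}
Let $L$ be a primitive Lie pseudoalgebra over $H$. Up to isomorphism, the finite
irreducible modules over $L'=\Cur_H^{H'}L$ are exactly:
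\begin{itemize}
\item[---] the modules $\Cur V$, with $V$ a finite irreducible $L$-module;
\item[---] when $L=\Hd$, the modules $\cV_t(R)$, with $t\in\ft\setminus\dd$ and
$R$ a finite-dimensional irreducible $\dd_+\oplus\spd$-module.
\end{itemize}
The two families are disjoint. In the first, $\Cur V_1\simeq\Cur V_2$ if and
only if $V_1\simeq V_2$. In the second, $\cV_{t'}(R')\simeq\cV_t(R)$ if and only
if $t'-t\in\dd$ and $R\simeq R'\tp\kk_{\psi_{t'-t}}$.
\end{theorem}

\begin{proof}
Irreducibility and the assertions on isomorphisms are Propositions
\ref{pcur}(a) and \ref{pirr}. Let $V'$ be a finite irreducible $L'$-module, and
write it as a quotient of $\Ind(\rho_0+\xi\id_R)$, as in Proposition
\ref{pind}. If $\xi(\cI)=0$, then $V'$ belongs to the first family.

Otherwise, Proposition \ref{pchar} shows that $L=\Hd$ and $\xi=\xi_t$ with
$t\in\ft\setminus\dd$. The bracket $[x,y]=\sum(x\bpa_k)(y\bpa^k)$ satisfies
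$[\cF_3,\cF_p]\subset\cF_{p+1}$, so the ideal $\cF_3$ has nilpotent image in
$\End R$. Hence $\rho_0$ vanishes on $\cF_3$, as well as on $\cI$. By Lemma
\ref{lphi}, $\rho_0=\rho_R\circ\Phi$ for an irreducible representation $\rho_R$
of $\dd_+\oplus\spd$. So $V'$ is a quotient of the irreducible module
$\cV_t(R)$, and is isomorphic to it.
\end{proof}

We conclude by comparing this with the original statement. In type H, let
$\ft_0=\{t\in\ft\mid\lambda_t=0\}$. The list of \cite[Theorem 11.1]{D} consists
of the first family and the modules $\cV_t(R)$ with $t\in\ft_0\setminus\dd$.

\begin{corollary}\label{coriginal}
All modules in that list are irreducible. The list is complete when $L$ is not
of type H, and in type H it is complete if and only if $\ft\subset\ft_0+\dd$.
The isomorphisms among its non-current members are
\[
\cV_{t+\delta}(R)\simeq\cV_t(R\tp\kk_{\psi_\delta}),\qquad
\delta\in\ft_0\cap\dd ,
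\]
where $\psi_\delta$ is the pullback of $\iota_\delta\om$ to $\dd_+$, as in
\cite[Theorem 7.1]{D}.
\end{corollary}

\begin{proof}
In view of Theorem \ref{tmain}, we only need to see that $\psi_\delta(c)=0$ when
$\lambda_\delta=0$. In that case $\psi_\delta(c)=\chi(\delta)$, and
$0=\psi_\delta([\delta,c]_+)=\chi(\delta)^2$.
\end{proof}

\begin{thebibliography}{BDK3}

\bibitem[BDK]{BDK}
B.~Bakalov, A.~D'Andrea, and V.~G.~Kac,
\emph{Theory of finite pseudoalgebras},
Adv. Math. \textbf{162} (2001), 1--140; arXiv:math/0007121.

\bibitem[BDK1]{BDK1}
B.~Bakalov, A.~D'Andrea, and V.~G.~Kac,
\emph{Irreducible modules over finite simple Lie pseudoalgebras I.
Primitive pseudoalgebras of type $W$ and $S$},
Adv. Math. \textbf{204} (2006), 278--346; arXiv:math/0410213.

\bibitem[BDK2]{BDK2}
B.~Bakalov, A.~D'Andrea, and V.~G.~Kac,
\emph{Irreducible modules over finite simple Lie pseudoalgebras II.
Primitive pseudoalgebras of type $K$},
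Adv. Math. \textbf{232} (2013), 188--237; arXiv:1003.6055.

\bibitem[BDK3]{BDK3}
B.~Bakalov, A.~D'Andrea, and V.~G.~Kac,
\emph{Irreducible modules over finite simple Lie pseudoalgebras III.
Primitive pseudoalgebras of type $H$},
Adv. Math. \textbf{392} (2021), 107985; arXiv:2001.04104.

\bibitem[CK]{CK}
S.-J.~Cheng and V.~G.~Kac,
\emph{Conformal modules},
Asian J. Math. \textbf{1} (1997), 181--193.

\bibitem[D]{D}
A.~D'Andrea,
\emph{Irreducible modules over finite simple Lie pseudoalgebras IV.
Non-primitive pseudoalgebras},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{24} (2023), 97--140;
arXiv:2005.07470.

\bibitem[J]{J}
N.~Jacobson, \emph{Lie algebras}, Interscience, New York, 1962.

\bibitem[R]{R}
A.~N.~Rudakov,
\emph{Irreducible representations of infinite-dimensional Lie algebras of
Cartan type},
Math. USSR Izv. \textbf{8} (1974), 836--866.

\end{thebibliography}

\end{document}
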